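\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A converse of Lagrange's identity and invariant Poisson structures of non-integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsiganov showed that a system with a homogeneous potential preserves two additional Poisson bivectors, whether or not it is integrable. We prove the converse for all polynomial potentials with a nonsingular leading form, in any dimension $n\geq2$. If there is no additional polynomial first integral, then rational invariants of either kind exist exactly when the potential is homogeneous up to a shift. No bound on the degree of the invariants is assumed. For an explicit class of nonhomogeneous potentials, which includes the H\'enon--Heiles potential, the rational invariant symplectic form is unique up to a factor. For smooth potentials we obtain an obstruction in terms of the phase volume.
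\end{abstract}

\section{Introduction}
We study the natural Hamiltonian system
\begin{equation}\label{ham}
\dot q_i=\frac{\partial H}{\partial p_i}\,,\qquad \dot p_i=-\frac{\partial H}{\partial q_i}\,,\qquad
H=T+V(q)\,,\qquad T=\frac12\sum_{i=1}^n p_i^2\,,
\end{equation}
with $n\geq2$ degrees of freedom. Its vector field is $X=PdH$, where $P$ is the canonical Poisson bivector. Arbitrary positive masses are reduced to unit masses by a linear change of variables.

When $V$ is homogeneous of degree $k$, Lagrange's identity can be written as
\begin{equation}\label{lag}
\frac{d}{dt}\sum_{i=1}^n q_ip_i=(k+2)T-kH\,.
\end{equation}
Tsiganov \cite{ts} proved that the flow then preserves the Poisson bivectors
\begin{equation}\label{ts-biv}
P'=X\wedge Y\,,\quad \hat P=\Bigl(1-\frac k2\Bigr)HP+P'\,,\quad
Y=\sum_{i=1}^n\Bigl(q_i\frac{\partial}{\partial q_i}+\frac k2\,p_i\frac{\partial}{\partial p_i}\Bigr).
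\end{equation}
For $k\neq\pm2$ the bivector $\hat P$ is non-degenerate where $H\neq0$. Since $\hat PdH=\frac{k+2}{2}HX$, it gives a second Hamiltonian description of the same motion. Planar examples are given in \cite{ts-hh}, and weight-homogeneous vector fields are treated in \cite{ts26}. Integrable systems have many such invariants \cite{bog}, and it is asked in \cite{ts} what singles out the non-integrable systems that have them.

The works \cite{ts,ts-hh,ts26} provide sufficient conditions. Necessary conditions, in the form of resonances between eigenvalues or Kovalevskaya exponents, were obtained in \cite{koz92,zhao}. For two degrees of freedom Kozlov \cite{koz95} related integral invariants to symmetry fields and multivalued integrals. Invariant 2-forms of geodesic flows in negative curvature were studied by Hamenst\"adt \cite{ham}.

Call a polynomial $V$ of degree $k\geq3$ \emph{nonsingular} if the gradient of its leading form $V_k$ vanishes only at the origin of $\mathbb C^n$. This condition is Zariski open, and it places no restriction on the lower terms. We say that $V$ is \emph{homogeneous up to a shift} if
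\begin{equation}\label{shift}
V(q)=V_k(q-q_0)+E_0\qquad\mbox{for some } q_0 \mbox{ and } E_0\,.
\end{equation}

Our main result, Proposition \ref{main}, answers Tsiganov's question for nonsingular potentials. Suppose that every polynomial first integral is a polynomial in $H$. Then each of the following is \emph{equivalent} to (\ref{shift}):
\begin{itemize}
\item there is a rational invariant bivector $X\wedge Y$ with $Y(H)\not\equiv0$;
\item there is a rational invariant non-degenerate Poisson bivector $\hat P$ for which $\hat PdH$ is not a constant multiple of $X$.
\end{itemize}
Here $Y$ and $\hat P$ are not restricted by any ansatz.

In Section 2 we show that either invariant forces a cohomological version of (\ref{lag}). In Section 3 we show that this identity, even on a single complex energy level, implies (\ref{shift}). Section 4 deals with uniqueness of the symplectic form, and Section 5 with smooth potentials.

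\subsection{Basic invariants and the recursion operator}
Put $\alpha=\sum p_i\,dq_i$, $\omega=d\alpha$ and $\Omega=\omega^n$, so that $\iota_X\omega=-dH$ and $\alpha(X)=2T$. Our conventions for bivectors are $(X\wedge Y)\beta=\beta(Y)X-\beta(X)Y$ and $\iota_{\hat P\beta}\,\hat\omega=-\beta$ for $\hat\omega=\hat P^{-1}$. For any 1-form $\beta$, contraction of $\beta\wedge\Omega=0$ with $X$ gives
\begin{equation}\label{contr}
n\,dH\wedge\beta\wedge\omega^{n-1}=\beta(X)\,\Omega\,.
\end{equation}

We work either with smooth objects on the real phase space or, for polynomial $V$, with holomorphic objects on $\mathbb C^{2n}$. In both cases there is a vector field $W$ with $W(H)=1$ on the union of the regular levels $M_E=\{H=E\}$. In the real case it is a normalized gradient. In the complex case the Nullstellensatz gives a polynomial field $W_0$ with
\begin{equation}\label{null}
W_0(H)=\Delta(H)\,,
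\end{equation}
where the roots of the polynomial $\Delta$ are critical values of $H$, and we take $W=W_0/\Delta(H)$. Let $\mu=\iota_W\Omega|_{M_E}$ be the Gelfand--Leray form. By (\ref{contr}),
\begin{equation}\label{gl}
n\,\beta\wedge\omega^{n-1}=\beta(X)\,\mu\qquad\mbox{on } M_E\,.
\end{equation}

A 2-form $\hat\omega$ determines a recursion operator $R$ and a monic polynomial $\chi$ of degree $n$:
\[
\hat\omega(\cdot,\cdot)=\omega(R\,\cdot,\cdot)\,,\qquad (s\omega-\hat\omega)^n=\chi(s)\,\Omega\,,\qquad \chi(s)^2=\det(s-R)\,.
\]
If $\mathcal L_X\hat\omega=0$, the coefficients of $\chi$ are first integrals. We call $\hat\omega$ \emph{essential} unless $\chi=(s-c)^n$ with a constant $c$, that is, unless $R-c$ is nilpotent.

\subsection{Scaling vector fields}
Suppose that $\mathcal L_Y\omega=\kappa\omega$ and $Y(H)=kH$, so that $[Y,X]=(k-\kappa)X$. For the field (\ref{ts-biv}) we have $\kappa=1+k/2$. The form $\theta=\iota_Y\omega$ satisfies $d\theta=\kappa\omega$ and $\theta(X)=kH$. Hence the forms
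\begin{equation}\label{fam}
\hat\omega=a(H)\,\omega+b(H)\,dH\wedge\theta\,,\qquad a'=\kappa b\,,
\end{equation}
are closed and invariant, with
\[
\iota_X\hat\omega=-\lambda\,dH\,,\qquad \lambda=a+kHb\,,\qquad \chi=(s-a)^{n-1}(s-\lambda)\,.
\]
For $\kappa\neq0,k$ the choice $a=1/((\kappa-k)H)$ gives the inverse of the bivector $(\kappa-k)HP+X\wedge Y$, which includes $\hat P$ from (\ref{ts-biv}).

If instead $b\neq0$ is small and compactly supported and $a(0)=1$, then (\ref{fam}) is symplectic on the whole phase space. So for homogeneous potentials an essential invariant symplectic form also exists for $k=\pm2$ and across $H=0$. This elementary construction is a variant of Poincar\'e's integral invariant for homogeneous potentials \cite{poi}; see also \cite{ab}.

\section{Weak Lagrange identity}
We say that the \emph{weak Lagrange identity} holds on a regular level $M_E$ if
\begin{equation}\label{weak}
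(2AT-B)\,\mu=d\zeta\qquad\mbox{on } M_E
\end{equation}
for some $(2n-2)$-form $\zeta$ and some constants $(A,B)\neq(0,0)$. By (\ref{gl}), an identity $X(F)=2AT-B$, such as (\ref{lag}), is the special case $\zeta=nF\omega^{n-1}$.

Let $D$ be an interval or a disc of regular values of $H$. Let $\hat\omega$ be a closed 2-form on $H^{-1}(D)$ such that
\begin{equation}\label{etype}
\iota_X\hat\omega=-\lambda(H)\,dH\qquad\mbox{and}\qquad \chi=\chi(s,H)\,.
\end{equation}
Put $\omega_s=s\omega-\hat\omega$. Contracting $\omega_s^n=\chi\,\omega^n$ with $X$, we find
\[
(s-\lambda)\,dH\wedge\omega_s^{n-1}=\chi\,dH\wedge\omega^{n-1}\,.
\]
Thus $\chi=(s-\lambda)\,C(s,H)$, where $C$ is monic of degree $n-1$ in $s$, and the form
\[
\eta=n\,\alpha\wedge\bigl(\omega_s^{n-1}-C\,\omega^{n-1}\bigr)
\]
satisfies $dH\wedge\eta=0$. Therefore $\eta=dH\wedge\zeta$ with $\zeta=\iota_W\eta$, and $d\eta=-dH\wedge d\zeta$.

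We now compute $d\eta$ directly. Differentiating $\omega_s^n=\chi\,\Omega$ in $s$ gives
\[
n\,\omega\wedge\omega_s^{n-1}=\bigl(C+(s-\lambda)\,\partial_sC\bigr)\Omega\,.
\]
Since $\omega_s$ is closed, this relation and (\ref{contr}) with $\beta=\alpha$ yield
\[
d\eta=\bigl(C+(s-\lambda)\,\partial_sC-nC-2T\,\partial_HC\bigr)\Omega\,.
\]
Comparing the two expressions for $d\eta$, we obtain (\ref{weak}) with
\begin{equation}\label{ab}
A=\partial_HC\,,\qquad B=(s-\lambda)\,\partial_sC-(n-1)\,C\,.
\end{equation}
If $B\equiv0$, then $C=(s-\lambda)^{n-1}$. If also $A\equiv0$, then $\lambda$ is constant, because $n\geq2$. This proves our first statement.

\begin{prop}\label{p-form}
A closed 2-form satisfying (\ref{etype}) gives the relation (\ref{weak}) with the coefficients (\ref{ab}), for all $s$ and all $E\in D$. If the form is essential, then $A$ and $B$ do not both vanish identically.
\end{prop}

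Bivectors of rank two lead to the same identity.

\begin{prop}\label{p-biv}
Let $Y$ be a vector field near a regular level $M_E$. Suppose that $X\wedge Y$ is invariant and that $Y(H)$ equals a constant $B\neq0$ on $M_E$. Then $\beta=\iota_Y\omega$ satisfies
\begin{equation}\label{def-a}
d\beta\wedge\omega^{n-2}=A\,\omega^{n-1}\qquad\mbox{on } M_E\,,
\end{equation}
where $A$ is a first integral. If $A$ is constant on $M_E$, then (\ref{weak}) holds.
\end{prop}

Indeed, invariance means that $[X,Y]$ is proportional to $X$, so $\mathcal L_X\beta$ is proportional to $dH$. After restriction to $M_E$ we have $\mathcal L_X\beta=0$ and $\beta(X)=B$, hence $\iota_Xd\beta=0$. At each point of $M_E$ the $(2n-2)$-forms annihilated by $\iota_X$ are the multiples of $\omega^{n-1}$. This gives (\ref{def-a}), and $X(A)=0$ because both forms in (\ref{def-a}) are invariant. Finally, by (\ref{gl}),
\[
n\,d(\beta\wedge\alpha\wedge\omega^{n-2})=nA\,\alpha\wedge\omega^{n-1}-n\,\beta\wedge\omega^{n-1}=(2AT-B)\,\mu\,.
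\]

\section{Polynomial potentials}
In this section $V$ is a nonsingular polynomial of degree $k\geq3$, with real or complex coefficients, and the phase space is $\mathbb C^{2n}$. Every polynomial $H-E$ is irreducible, since $p_2^2+\dots+p_n^2+2(V-E)$ is not a square. In particular, the regular levels are connected.

Give weight $1/k$ to $q_i,dq_i$ and weight $1/2$ to $p_i,dp_i$. The weights are the eigenvalues of the Lie derivative along
\[
\mathcal E=\frac1k\sum q_i\frac{\partial}{\partial q_i}+\frac12\sum p_i\frac{\partial}{\partial p_i}\,.
\]
For a polynomial form $\varphi$, let $\wt\varphi$ be the largest weight of its terms, with $\wt0=-\infty$, and let $\varphi_0$ be the part of that weight. Then $H_0=T+V_k$ has weight $1$, and $\Omega$ has weight $\rho=n/2+n/k$.

We use two classical facts.
\begin{itemize}
\item \emph{Grothendieck's theorem} \cite{gro}. The complex cohomology of a smooth affine variety is computed by its regular algebraic differential forms.
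\item \emph{De Rham's lemma} \cite{dr}, that is, exactness of the Koszul complex. Since $H_0$ has a single critical point, a polynomial form $\varphi$ of degree less than $2n$ with $dH_0\wedge\varphi=0$ equals $dH_0\wedge\psi$ for a polynomial form $\psi$. If $\varphi$ has pure weight $w$, we may take $\psi$ of pure weight $w-1$.
\end{itemize}
The lemma implies a division property. For every polynomial $(2n-1)$-form $\varphi$ there is a polynomial form $\zeta$ such that
\begin{equation}\label{div}
\wt\zeta\leq\wt\varphi-1\,,\qquad \wt(\varphi-dH\wedge\zeta)\leq\wt(dH\wedge\varphi)-1\,.
\end{equation}
Indeed, if $\wt\varphi>\wt(dH\wedge\varphi)-1$, then $dH_0\wedge\varphi_0=0$, so $\varphi_0=dH_0\wedge\psi$. Subtracting $dH\wedge\psi$ lowers the weight of $\varphi$ and does not change $dH\wedge\varphi$. The process terminates, since all weights are non-negative multiples of $1/(2k)$.

\begin{prop}\label{conv}
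If the weak Lagrange identity holds on one regular complex level of a nonsingular potential $V$, then $V$ is homogeneous up to a shift.
\end{prop}

This statement is in the spirit of Saito's criterion for quasi-homogeneous singularities \cite{sai}. The reduction of weights in the first two steps of the proof is a standard technique for Brieskorn and Petrov modules \cite{gav,yak,mov}. We carry it out in the form needed for a single level.

\medskip
\emph{Step 1: a primitive of small weight.} Put $f=H-E$ and $g=2AT-B$. By Grothendieck's theorem the form $\zeta$ in (\ref{weak}) can be chosen polynomial. Then $g\Omega-df\wedge d\zeta$ is divisible by $f$. Every polynomial $2n$-form has a polynomial primitive, so
\begin{equation}\label{dec}
g\,\Omega=f\,d\xi+df\wedge d\zeta
\end{equation}
for a polynomial form $\xi$. In terms of $\varphi=f\xi-df\wedge\zeta$, equation (\ref{dec}) is equivalent to
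\begin{equation}\label{phi}
f\,d\varphi-df\wedge\varphi=fg\,\Omega\,.
\end{equation}
Among all polynomial solutions $\varphi$ of (\ref{phi}), choose one of least weight $w$. We claim that $w\leq\rho+1$.

Suppose that $w>\rho+1$. The right-hand side of (\ref{phi}) has weight at most $\rho+2$, so $H_0\,d\varphi_0=dH_0\wedge\varphi_0$. Thus $\varphi_0/H_0$ is a closed form of weight $w-1>0$, and Cartan's formula gives
\[
\frac{\varphi_0}{H_0}=d\Bigl(\frac{\psi}{H_0}\Bigr)\,,\qquad \psi=\frac{\iota_{\mathcal E}\varphi_0}{w-1}\,.
\]
Equivalently, $dH_0\wedge\psi=H_0(d\psi-\varphi_0)$. It follows that $dH_0\wedge(d\psi-\varphi_0)=0$, so $d\psi-\varphi_0=dH_0\wedge\psi_1$. Then $dH_0\wedge(\psi-H_0\psi_1)=0$, so $\psi=H_0\psi_1+dH_0\wedge\psi_2$. Both $\psi_1$ and $\psi_2$ have pure weight $w-1$, and
\[
\varphi_0=H_0\,d\psi_1-dH_0\wedge d\psi_2\,.
\]
The form $f\,d\psi_1-df\wedge d\psi_2$ has the same top part, and it solves (\ref{phi}) with zero right-hand side. Subtracting it from $\varphi$ contradicts the minimality of $w$.

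\medskip
\emph{Step 2: reduction to a scalar equation.} By (\ref{phi}) we have $df\wedge\varphi=f\sigma$, where $\sigma=d\varphi-g\Omega$ has weight at most $\rho+1$. By (\ref{null}) we also have $df\wedge\iota_{W_0}\sigma=\Delta(H)\sigma$. Since $\Delta(E)\neq0$, these two relations show that $\sigma=df\wedge\xi$ for a new polynomial form $\xi$. By (\ref{div}) we may assume that $\wt\xi\leq\rho$.

Now $df\wedge(f\xi-\varphi)=0$, and (\ref{div}) gives $\varphi=f\xi-df\wedge\zeta$ with $\wt\zeta\leq\rho$. So (\ref{dec}) holds with $\xi$ and $\zeta$ of weight at most $\rho$. Consequently $d\xi=c\,\Omega$ with a constant $c$, and $d\zeta=\iota_Z\Omega$, where $Z$ has zero divergence and the weight of each of its components is at most that of the corresponding coordinate. As $1/k<1/2$, this means that
\[
Z=(Lq+l)\cdot\frac{\partial}{\partial q}+\bigl(Np+m(q)\bigr)\cdot\frac{\partial}{\partial p}\,,\qquad \tr L+\tr N=0\,,
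\]
with constant matrices $L,N$ and a constant vector $l$. Equation (\ref{dec}) becomes
\[
2AT-B=c\,(H-E)+Z(H)\,.
\]

\emph{Step 3: Euler's equation.} The terms of degree two and zero in the momenta give
\begin{equation}\label{two}
\tr N=n\Bigl(A-\frac c2\Bigr)\,,\qquad -B=c\,(V-E)+(Lq+l)\cdot\nabla V\,.
\end{equation}
The part of degree $k$ of the second equation is $(Lq+cq/k)\cdot\nabla V_k=0$. The derivatives of $V_k$ form a regular sequence, so all relations between them are generated by the trivial ones, whose coefficients have degree $k-1\geq2$. Hence there is no nonzero relation with constant or linear coefficients. It follows that $L=-(c/k)\,\mathrm{Id}$, and the condition $\tr L+\tr N=0$ gives
\[
A=c\,\Bigl(\frac12+\frac1k\Bigr)\,.
\]
If $c=0$, then $A=0$ and $l\cdot\nabla V=-B$. This forces $l\cdot\nabla V_k=0$, so $l=0$ and $B=0$, contrary to the assumption. Therefore $c\neq0$. With $q_0=kl/c$ and $E_0=E-B/c$, the second equation in (\ref{two}) reads
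\[
(q-q_0)\cdot\nabla V=k\,(V-E_0)\,.
\]
This is equivalent to (\ref{shift}), and Proposition \ref{conv} is proved.

\medskip
We can now state the main result. A rational bivector is called non-degenerate if it is non-degenerate at a generic point.

\begin{prop}\label{main}
Let $V$ be a nonsingular polynomial of degree $k\geq3$ in $n\geq2$ variables. Suppose that every polynomial first integral of $X$ is a polynomial in $H$. Then the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $V$ is homogeneous up to a shift.
\item[(b)] There is a rational invariant non-degenerate Poisson bivector $\hat P$ such that $\hat PdH$ is not a constant multiple of $X$.
\item[(c)] There is an essential rational invariant closed 2-form.
\item[(d)] There is a rational vector field $Y$ with $Y(H)\not\equiv0$ such that $X\wedge Y$ is invariant.
\end{enumerate}
\end{prop}

We first locate the poles of a rational tensor invariant $S$. Suppose that $S$ has a pole of order $m$ along an irreducible hypersurface $h=0$, and write $S=h^{-m}S_1$. Invariance gives $mX(h)S_1=h\,\mathcal L_XS_1$, so $X(h)=\Lambda h$ with a polynomial $\Lambda$. The field $X$ raises weights by at most $1/2-1/k$, so $\Lambda$ does not depend on $p$.

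Now we use time reversal, as in \cite{mp}. The polynomial $\bar h(q,p)=h(q,-p)$ satisfies $X(\bar h)=-\Lambda\bar h$. Hence $h\bar h$ is a first integral, and so a polynomial in $H$. By irreducibility, $h$ is proportional to some $H-E$. Thus every rational tensor invariant is a polynomial tensor divided by a polynomial in $H$. In particular, rational first integrals are rational functions of $H$.

Next, let $\hat\omega$ be any rational invariant closed 2-form. Then $\iota_X\hat\omega$ is closed, and its poles lie on finitely many levels $H=E_j$. The first homology of the complement of these irreducible hypersurfaces is generated by small loops around them. Subtracting the residues and applying Grothendieck's theorem, we get
\[
\iota_X\hat\omega=\sum_j c_j\,\frac{dH}{H-E_j}+dF
\]
with a rational function $F$. Contraction with $X$ gives $X(F)=0$. So $F$ and the coefficients of $\chi$ are rational functions of $H$, and $\hat\omega$ satisfies (\ref{etype}).

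Condition (a) implies (b) and (d) by Tsiganov's formulas (\ref{ts-biv}), applied after the shift. If (b) holds, then $X=\lambda(H)\hat PdH$, where $\lambda$ corresponds to $\hat\omega=\hat P^{-1}$. So $\lambda$ is a non-constant root of $\chi$, which gives (c). If (c) holds, we apply Proposition \ref{p-form} to a disc of regular values free of poles, and Proposition \ref{conv} gives (a).

Finally, assume (d). Since $(X\wedge Y)dH=Y(H)X$ is invariant, $Y(H)$ is a first integral, so $Y(H)=B(H)\not\equiv0$. The form $\vartheta=\iota_W\omega$ satisfies $\vartheta(X)=1$. Replace $Y$ by
\[
Y-\vartheta(Y)X=-(X\wedge Y)\,\vartheta\,.
\]
This changes neither $X\wedge Y$ nor $Y(H)$, and the new field has poles on finitely many levels only. The function $A$ in (\ref{def-a}) is a rational first integral, hence a function of $H$. Propositions \ref{p-biv} and \ref{conv}, applied to a generic level, give (a). This completes the proof.

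\medskip
Condition (d) also covers bivectors that need not satisfy the Jacobi identity. Let $\Pi$ be a rational invariant bivector with $\Pi dH=\phi X$, where $\phi$ is a simple root of $(sP-\Pi)^n/P^n$. The root subspaces of $\Pi P^{-1}$ are $\omega$-orthogonal, so the one belonging to $\phi$ is an invariant symplectic plane containing $X$. A rational field $Y$ in this plane, normalized by $Y(H)=1$, satisfies (d).

Two versions of the converse need no assumption on first integrals.

\begin{prop}\label{noint}
Let $V$ be nonsingular and not homogeneous up to a shift.
\begin{enumerate}
\item If $\hat\omega$ is an essential polynomial invariant closed 2-form and $\iota_X\hat\omega=-d\hat H$, then $\hat H$ or a coefficient of $\chi$ is a first integral functionally independent of $H$.
\item There is no invariant non-degenerate Poisson bivector $\hat P=u(H)P+X\wedge Y$ with a non-constant polynomial $u$ and a polynomial field $Y$.
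\end{enumerate}
\end{prop}

If the first claim failed, these functions would be constant on the connected regular levels. Then (\ref{etype}) would hold, contrary to Propositions \ref{p-form} and \ref{conv}.

For the second claim put $\phi=u(H)+Y(H)$. We have $\hat PdH=\phi X$ and $(sP-\hat P)^n=(s-u)^{n-1}(s-\phi)P^n$, so $\phi\not\equiv0$. The form $\iota_X\hat P^{-1}=-dH/\phi$ is closed, hence $\phi$ is constant on the regular levels. Thus $\hat P^{-1}$ is holomorphic over a suitable disc $D$ and satisfies (\ref{etype}). It is essential because $u$ is not constant, and we reach the same contradiction.

\section{Nonhomogeneous potentials with a unique symplectic form}
Proposition \ref{main} leaves room for invariant forms with nilpotent $R-c$. An explicit condition on the leading form excludes them. Suppose that in some orthonormal coordinates $q=(q',q_n)$
\begin{equation}\label{darb}
V_k=\gamma\Bigl(\frac{q_n^k}{k}+\frac{q_n^{k-2}}{2}\sum_{i=1}^{n-1}\nu_iq_i^2\Bigr)+O(|q'|^3)\,,\qquad\gamma\neq0\,,
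\end{equation}
and that the numbers $\delta_i=\frac{1}{2k}\sqrt{(k-2)^2+8k\nu_i}$ satisfy
\begin{equation}\label{nonres}
\delta_i\notin\mathbb Q\,,\qquad \delta_i\pm\delta_j\notin\mathbb Q\quad\mbox{for } i\neq j\,.
\end{equation}

\begin{prop}\label{uniq}
Let $V$ be a nonsingular potential satisfying (\ref{darb}) and (\ref{nonres}). Then every polynomial first integral is a polynomial in $H$. If $V$ is not homogeneous up to a shift, then every rational invariant closed 2-form is a constant multiple of $\omega$.
\end{prop}

We combine Proposition \ref{main} with the monodromy method of Ziglin \cite{zig} and Yoshida \cite{yos}. The assertion about first integrals is a standard consequence of that method.

Let $X_0=PdH_0$ and fix $e\neq0$. The curve $\Gamma=\{q'=p'=0,\ H_0=e\}$ is a complex orbit of $X_0$, with normal variational equations $\ddot q_i=-\gamma\nu_iq_n^{k-2}q_i$. Yoshida's substitution $z=\gamma q_n^k/(ke)$ turns them into the hypergeometric equations
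\[
z(1-z)\frac{d^2q_i}{dz^2}+\Bigl(\frac{k-1}{k}-\frac{3k-2}{2k}\,z\Bigr)\frac{dq_i}{dz}+\frac{\nu_i}{2k}\,q_i=0\,,
\]
whose exponent differences at $0,1,\infty$ are $1/k$, $1/2$, $\delta_i$. The monodromy group along $\Gamma$ is a subgroup of finite index in their joint monodromy group. Let $G\subset SL_2(\mathbb C)^{n-1}$ be its Zariski closure.

By Kimura's theorem \cite{kim}, the Zariski closure of a hypergeometric monodromy group has a solvable identity component only in three cases: a signed sum of the exponent differences is an odd integer, or all three are rational, or two of them lie in $\frac12+\mathbb Z$. None of these occurs here, so $G$ projects onto each factor.

If $G$ were a proper subgroup, then by Goursat's lemma the projection of its Lie algebra to some pair of factors $i,j$ would be the graph of an inner automorphism. The components $i$ and $j$ of each element of the identity component $G^0$ would then be conjugate. Some power of the monodromy at infinity lies in $G^0$, and its eigenvalues would give $\delta_i\pm\delta_j\in\mathbb Q$ for one of the signs. Hence $G=SL_2(\mathbb C)^{n-1}$.

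Let $S^d$ be the $SL_2$-module of binary forms of degree $d$. It has a nonzero invariant only for $d=0$, and $S^d\otimes S^1$ has one only for $d=1$. So the $G$-invariant polynomial forms in $(q',p')$ are generated by $\theta_i=p_i\,dq_i-q_i\,dp_i$ and $d\theta_i$. The forms $d\theta_i$ are linearly independent, and so are the forms $d\theta_i\wedge\theta_j$ with $i\neq j$. Consequently there is no nonzero closed $G$-invariant 1-form, and the closed $G$-invariant 2-forms are $\sum c_i\,dp_i\wedge dq_i$.

Now let $\varphi\neq0$ be a closed holomorphic form on the level $H_0=e$ with $\iota_{X_0}\varphi=0$. Restrict it to the transversal $q_n=\mathrm{const}$ through a point of $\Gamma$ with $p_n\neq0$, on which $(q',p')$ are coordinates. The restriction is nonzero and is preserved by the holonomy of $\Gamma$. Its lowest Taylor term is therefore closed and $G$-invariant. We conclude that
\begin{itemize}
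\item[(i)] $\varphi$ cannot be a 1-form;
\item[(ii)] if $\varphi$ is a 2-form, then its recursion operator on $\ker dH_0/\langle X_0\rangle$ has a nonzero eigenvalue $c_i$ at the chosen point.
\end{itemize}

The top part $I_0$ of a polynomial first integral $I$ of $X$ is a first integral of $X_0$. By (i) it is constant on the level $H_0=1$, so $I_0=cH_0^w$ with $w=\wt I$. Here $w$ is an integer, since $H_0$ is irreducible. Subtracting $cH^w$ from $I$ and repeating, we obtain the first assertion.

Suppose now that $V$ is not homogeneous up to a shift, and let $\hat\omega$ be a rational invariant closed 2-form. By Proposition \ref{main} and (\ref{etype}), there is a constant $c$ such that $\sigma=\hat\omega-c\,\omega$ has a nilpotent recursion operator and $\iota_X\sigma=0$. Assume that $\sigma\neq0$. Write $\sigma=S/u(H)$ with a polynomial form $S$ and a monic polynomial $u$, and put $\sigma_0=S_0/H_0^{\deg u}\neq0$. Taking top parts, we get
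\[
d\sigma_0=0\,,\qquad \iota_{X_0}\sigma_0=0\,,\qquad \sigma_0^j\wedge\omega^{n-j}=0\quad (1\leq j\leq n)\,.
\]
So the recursion operator of $\sigma_0$ is nilpotent, and so is the operator it induces on $\ker dH_0/\langle X_0\rangle$. By (ii), $\sigma_0$ restricts to zero on each level $H_0=e\neq0$. Hence $\sigma_0=dH_0\wedge\beta$ with $\beta=\iota_{\mathcal E}\sigma_0/H_0$. On each of these levels $\beta$ is closed and $\beta(X_0)=0$, so it restricts to zero by (i). Thus $\sigma_0=0$, and this contradiction completes the proof.

\medskip
For example, the H\'enon--Heiles potential
\[
V=\frac12(q_1^2+q_2^2)+q_1^2q_2-\frac13q_2^3
\]
is nonsingular, with $\gamma=-1$, $\nu_1=-2$ and $\delta_1=\sqrt{-47}/6$. It is not homogeneous up to a shift, because it has two critical values, $0$ and $1/6$. So $\omega$ is its only rational invariant symplectic form, up to a factor. The cubic part alone has the whole family (\ref{fam}); compare \cite{ts-hh}.

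In arbitrary dimension one can take
\[
V_4=\frac14\sum_{i=1}^nq_i^4+\frac{q_n^2}{2}\sum_{i=1}^{n-1}\nu_iq_i^2\,,
\]
where the numbers $1+8\nu_i$ are distinct primes greater than $9$. Then $\delta_i=\frac14\sqrt{1+8\nu_i}$ satisfy (\ref{nonres}). A nonzero critical point of $V_4$ would require some of the numbers $\nu_i^2>1$ to add up to $1$, so $V_4$ is nonsingular. For every choice of the lower terms, a rational invariant symplectic form not proportional to $\omega$ exists exactly when (\ref{shift}) holds.

\section{Smooth potentials}
The arguments of Section 2 apply without change to a natural system on a connected Riemannian manifold $Q$ of dimension $n\geq2$. Let $V$ be smooth, with all sets $\{V\leq E\}$ compact. The phase volume is
\[
v(E)=\int_{H\leq E}\Omega=c_n\int_{V\leq E}(E-V)^{n/2}\,d\mathrm{vol}\,,\qquad c_n>0\,.
\]
It is positive and locally Lipschitz for $E>E_*=\min V$. In this section a tensor field is called polynomial if it is polynomial in the momenta, with smooth coefficients.

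\begin{prop}\label{smooth}
Suppose that every polynomial first integral is a polynomial in $H$, and that the flow preserves one of the following:
\begin{enumerate}
\item a polynomial Poisson bivector $\hat P$, non-degenerate at some point, such that $\hat PdH=\phi(H)X$ with a non-constant polynomial $\phi$;
\item a bivector $X\wedge Y$, where $Y$ is polynomial and $Y(H)\not\equiv0$.
\end{enumerate}
Then $v$ is real analytic on $(E_*,\infty)$, and $v'/v$ is a rational function of $E$.
\end{prop}

In the first case the coefficients of $(sP-\hat P)^n/P^n$ are polynomial first integrals, and the free term is not identically zero. So $\hat P^{-1}$ is smooth outside finitely many levels. It satisfies (\ref{etype}) with $\lambda=1/\phi$ and with $\chi$ rational in $H$. For a suitable fixed $s$, Proposition \ref{p-form} gives (\ref{weak}) with rational functions $A(E)$ and $B(E)$, not both zero.

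In the second case $Y(H)$ is a polynomial first integral $B(H)$. The function $A$ from (\ref{def-a}) satisfies $n\,dH\wedge d\beta\wedge\omega^{n-2}=-\iota_{AX}\Omega$, so the field $AX$ is polynomial. In local coordinates its components $A\dot q_1$ and $A\dot q_2$ are polynomial in the velocities. The relation $\dot q_2(A\dot q_1)=\dot q_1(A\dot q_2)$ then shows that $A$ is polynomial too. Hence $A=A(H)$, and Proposition \ref{p-biv} gives (\ref{weak}).

On a regular level we have $\int\mu=v'(E)$, while $\int2T\mu=n\,v(E)$ by (\ref{gl}) and Stokes' formula. Integrating (\ref{weak}) and using Sard's theorem, we obtain
\[
nA(E)\,v(E)=B(E)\,v'(E)\qquad\mbox{for almost all } E>E_*\,.
\]
Here $B\not\equiv0$, since otherwise $A\equiv0$ as well. The locally Lipschitz function $\ln v$ thus has derivative $nA/B$ almost everywhere. So this rational function has no poles on $(E_*,\infty)$, and the proposition follows.

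\medskip
The hypotheses of Proposition \ref{smooth} have three consequences.

\emph{If $Q$ is compact, then $V$ is constant.} The function $\Phi(E)=c_n\int_Q(E-V)^{n/2}d\mathrm{vol}$, defined by the principal branch, is holomorphic in the upper half-plane and continuous up to the real axis. It equals $v$ for $E>\max V$, and hence, by analyticity of $v$, for all $E>E_*$. But for $E_*<E<\max V$ we would have
\[
\Phi(E)-v(E)=c_n\,i^n\int_{V>E}(V-E)^{n/2}\,d\mathrm{vol}\neq0\,.
\]
Conversely, for $V=0$ both invariants exist, by Section 1.2 with $Y=\sum p_i\,\partial/\partial p_i$, $k=2$ and $\kappa=1$. So among the systems on a compact manifold without additional polynomial integrals, exactly the geodesic flows have these invariants.

\emph{A non-degenerate critical point of $V$ above the minimum cannot be the only critical point on its level.} Otherwise, take a cutoff function $\psi$ with small support, equal to $1$ near that critical value, and consider
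\[
\int e^{i\tau H}\psi(H)\,\Omega=\int e^{i\tau E}\psi(E)\,v'(E)\,dE\,.
\]
By stationary phase the left-hand side has exact order $\tau^{-n}$ as $\tau\to\infty$. The right-hand side decays faster than any power, because $v$ is smooth.

\emph{The phase volume cannot grow like $E^r\ln^mE$ with $m\neq0$,} since $v'/v$ is rational. This applies to the Toda-type potentials $\sum c_je^{a_j\cdot q}$ with $c_j>0$ and with the origin in the interior of the convex hull of the vectors $a_j$. For them $v(E)$ has order $E^{n/2}\ln^nE$. In contrast to the exponential potentials of \cite{ts}, they can have the invariants of Proposition \ref{smooth} only together with an additional polynomial first integral.

\section{Conclusion}
By \cite{ts}, Lagrange's identity produces invariant Poisson bivectors. We have shown that, in the absence of additional first integrals, such bivectors in turn produce a weak Lagrange identity. For nonsingular polynomial potentials this identity is equivalent to homogeneity up to a shift, so the sufficient condition of \cite{ts} is also necessary.

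Several questions are not settled here. We do not know whether Proposition \ref{main} holds for singular leading forms, or whether nilpotent invariant forms can be excluded without conditions (\ref{darb}) and (\ref{nonres}). We have not classified degenerate bivectors in general, or tensors of higher valence. For smooth potentials on non-compact manifolds, Proposition \ref{smooth} gives a necessary condition only.

\end{document}
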